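\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\diam}{diam}

\begin{document}
\title[Eigenvalues of connection Laplacians]{An elementary proof of the uniform lower bound for eigenvalues of connection Laplacians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Hattori's uniform lower bound for the eigenvalues of connection Laplacians over closed manifolds with Ricci curvature bounded below and diameter bounded above. We average sections over metric balls by parallel transport, and estimate the averages by the inequalities of Bishop and Bessel. The constants are explicit, and no assumption on the curvature of the connection is needed.
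\end{abstract}
\maketitle

\section{Introduction}
Let $(X,g)$ be a closed connected Riemannian manifold, and let $E\to X$ be a Euclidean or Hermitian vector bundle of rank $r\ge 1$ with a metric connection $\nabla$. The connection Laplacian $\nabla^*\nabla$ has eigenvalues
\begin{align*}
0\le\lambda_1^\nabla\le\lambda_2^\nabla\le\cdots,
\end{align*}
repeated according to multiplicity. In the Hermitian case, ranks and multiplicities are counted over $\C$. We are interested in lower bounds for $\lambda_j^\nabla$ that hold whenever
\begin{align}
\dim X=n,\quad \Ric_g\ge\kappa g,\quad \diam X\le D,
\label{base}
\end{align}
where $n\ge 1$, $\kappa\in\R$ and $D>0$ are given. In \cite{Hattori}, Hattori obtained the following one.

\begin{thm}[{\cite[Theorem 1.1]{Hattori}}]\label{main 1}
Fix $n,\kappa,D$, a number $N>0$, a compact Lie group $G$ and a finite dimensional orthogonal representation $(\rho,V)$ of $G$. These data determine a sequence $C_j\ge 0$, tending to infinity, with the following property. If $(X,g)$ satisfies \eqref{base} and $A$ is a connection on a principal $G$-bundle $P\to X$ whose curvature satisfies
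\begin{align*}
\|F^A\|_{L^\infty}\le N,\quad \|(d^{\nabla^A})^*F^A\|_{L^\infty}\le N,
\end{align*}
then the induced connection $\nabla^A$ on $P\times_\rho V$ has $\lambda_j^{\nabla^A}\ge C_j$ for all $j$.
\end{thm}

He used the assumptions on $F^A$ to bound the Ricci curvature of $P$ from below, and showed that the total spaces are precompact in an equivariant measured Gromov-Hausdorff topology. He then derived the continuity of the eigenvalues in this topology from the work of Cheeger and Colding \cite{CC3} and Kuwae and Shioya \cite{KS}, and concluded by contradiction.

Theorem \ref{main 1} also follows, without the assumptions on $F^A$, from older results which pass from sections to functions by Kato's inequality. In \cite{HSU}, Hess, Schrader and Uhlenbrock bounded the heat trace of $\nabla^*\nabla$ by $r$ times the scalar heat trace, to which the heat kernel estimate of Li and Yau \cite{LY} applies. The method of Li \cite{Li} uses a uniform Sobolev inequality and Moser iteration instead; see B\'erard's survey \cite{Berard}. Gallot and Meyer \cite{GM} and Bordoni \cite{Bordoni} compared $\lambda_j^\nabla$ with the eigenvalues of the scalar Laplacian, so that Gromov's lower bound for the latter can be used. In \cite{HKP}, Hassannezhad, Kokarev and Polterovich proved Gromov's bound from the segment inequality, a Poincar\'e inequality on balls and a covering argument.

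Each of these routes consists of a reduction to functions and a separate uniform estimate for functions. In this article we work directly with sections, and the only curvature estimate we quote is Bishop's inequality for the Jacobian of the exponential map. Put
\begin{align*}
K:=\exp\Big(D\sqrt{(n-1)\max\{-\kappa,0\}}\Big).
\end{align*}
We prove Theorem \ref{main 1} in the following stronger form.

\begin{thm}\label{main 2}
Suppose that $(X,g)$ satisfies \eqref{base}. Then every metric connection $\nabla$ on a vector bundle of rank $r$ over $X$ satisfies
\begin{align*}
\lambda_j^\nabla\ge\frac{1}{4^{n+1}K^2D^2}\left(\frac{j}{4rK}\right)^{2/n}
\quad\text{for all } j\ge 4rK.
\end{align*}
\end{thm}

The exponent $2/n$ is optimal by Weyl's law. A bound of this order also follows from \cite{HSU} and \cite{LY}, so our contribution is the proof. It uses no limit spaces, heat kernels, Sobolev inequalities, coverings or comparison with the scalar spectrum. In particular, the continuity theorem of \cite{Hattori} is neither used nor reproved here.

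The proof goes as follows. Let $Ts(x)$ be the average of a section $s$ over the ball of radius $\varepsilon$ about $x$, the values of $s$ being carried to $x$ along minimizing geodesics. On the one hand, $Ts$ is close to $s$ in $L^2$ if $\varepsilon\nabla s$ is small. On the other hand, Bessel's inequality shows that $T$ can almost preserve only a bounded number of orthonormal sections. Since we never differentiate $Ts$, the curvature of $\nabla$ does not appear, and the discontinuity of parallel transport at the cut locus does no harm.

The ingredients have the following sources. For functions, the estimate of $s-Ts$ is the pseudo-Poincar\'e inequality of Coulhon and Saloff-Coste \cite{CS}\cite{SC}. We follow its usual proof, which exchanges the endpoints of a geodesic as in the segment inequality of Cheeger and Colding \cite[Theorem 2.11]{CC96}. Averages of parallel transports were used to approximate $\nabla^*\nabla$ by Singer and Wu \cite{SW} and by Burago, Ivanov, Kurylev and Lu \cite{BIKL}. The latter paper is the closest to ours in method: its Section 3 contains an analogue of Proposition \ref{close} for radii below the injectivity radius, under a bound on the sectional curvature. Counting sections by a pointwise trace estimate is an idea found in \cite{Li}.

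In Section \ref{comparison} we put Bishop's inequality in an integral form. In Section \ref{average} we prove the two estimates for $T$, and in Section \ref{sec main} we combine them. In Section \ref{holomorphic} we deduce a bound for the dimension of the space of holomorphic sections, which contains \cite[Theorem 1.2]{Hattori}.

\section{Volume comparison}\label{comparison}
From now on $(X,g)$ satisfies \eqref{base}. We write $d$ for the distance and $B(x,R)$ for the closed ball. Integrals over $X$ are taken with respect to the Riemannian measure $\vol$.

Let $\Omega_x\subset T_xX$ be the set of $w$ such that $t\mapsto\exp_x(tw)$ is minimizing on $[0,1+\delta]$ for some $\delta>0$, and put $J_x(w):=|\det(d\exp_x)_w|$. We use the following textbook facts; see \cite[Chapter III]{Chavel}.
\begin{itemize}
\item[(a)] The set $\Omega_x$ is open and star-shaped, and $\exp_x$ maps it diffeomorphically onto the complement of the cut locus of $x$. The cut locus has measure zero. The pairs $(x,y)$ with $y\in\exp_x(\Omega_x)$ form an open symmetric subset of $X\times X$. For such a pair, the minimizing geodesic $\gamma_{xy}\colon[0,1]\to X$ from $x$ to $y$ is unique and depends smoothly on $(x,y)$, and $\gamma_{yx}(t)=\gamma_{xy}(1-t)$.
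\item[(b)] (Bishop's inequality.) Let $n\ge2$ and $\Ric_g\ge-(n-1)a^2g$ with $a\ge0$. Put $S(\xi):=\xi^{-1}\sinh\xi$ and $S(0):=1$. Then for $w\in\Omega_x$ the function $t\mapsto J_x(tw)/S(at|w|)^{n-1}$ is nonincreasing on $[0,1]$.
\end{itemize}
By (a), we may ignore the cut locus in all integrals. In (b) take $a$ with $(n-1)a^2=\max\{-\kappa,0\}$. Since $1\le S(\xi)\le e^\xi$ for $\xi\ge 0$, and $|w|\le D$ on $\Omega_x$, we get
\begin{align}
J_x(w)\le KJ_x(tw)\quad(w\in\Omega_x,\ 0\le t\le1).
\label{bishop}
\end{align}
This is also true for $n=1$, where $J_x\equiv1$.

\begin{lem}\label{contraction}
For $x\in X$, $R>0$, $0<t\le1$ and a Borel function $f\ge0$ on $X$,
\begin{align*}
\int_{B(x,R)}f(\gamma_{xy}(t))\,dy\le Kt^{-n}\int_{B(x,tR)}f(z)\,dz.
\end{align*}
\end{lem}
\begin{proof}
Put $\Omega(R):=\{w\in\Omega_x;\,|w|\le R\}$. By \eqref{bishop} and the substitution $w'=tw$, the left-hand side is
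\begin{align*}
\int_{\Omega(R)}f(\exp_x(tw))J_x(w)\,dw
\le Kt^{-n}\int_{t\Omega(R)}f(\exp_xw')J_x(w')\,dw'.
\end{align*}
It remains to note that $t\Omega(R)\subset\Omega(tR)$.
\end{proof}

Let $0<\varepsilon\le D$. Taking $f=1$ and $(R,t)=(2\varepsilon,1/2)$ or $(D,\varepsilon/D)$, we obtain
\begin{align}
\vol B(x,2\varepsilon)&\le2^nK\vol B(x,\varepsilon),\label{doubling}\\
\vol X&\le K(D/\varepsilon)^n\vol B(x,\varepsilon).\label{volume}
\end{align}

\section{Averages of sections}\label{average}
Let $\nabla$ be a metric connection on a bundle $E\to X$ of rank $r$, and denote the $L^2$-norm by $\|\cdot\|$. Let $\tau_{xy}\colon E_y\to E_x$ be the parallel transport along $\gamma_{yx}$, which is a linear isometry. Fix $0<\varepsilon\le D$. For a smooth section $s$ define
\begin{align*}
Ts(x):=\frac1{v(x)}\int_{B(x,\varepsilon)}\tau_{xy}s(y)\,dy,
\quad\text{where } v(x):=\vol B(x,\varepsilon).
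\end{align*}
By (a) and Fubini's theorem, $v$ and $Ts$ are measurable, and both are bounded.

\begin{prop}\label{close}
Every smooth section $s$ satisfies $\|s-Ts\|\le2^nK\varepsilon\|\nabla s\|$.
\end{prop}
\begin{proof}
In a parallel orthonormal frame along $\gamma_{xy}$, the covariant derivative is the ordinary derivative. Hence for $d(x,y)\le\varepsilon$ we have
\begin{align*}
|s(x)-\tau_{xy}s(y)|\le\varepsilon\int_0^1|\nabla s|(\gamma_{xy}(t))\,dt.
\end{align*}
Averaging over $y$ and using the Cauchy-Schwarz inequality gives
\begin{align}
|s(x)-Ts(x)|^2\le\varepsilon^2\int_0^1\!\int_{B(x,\varepsilon)}
\frac{|\nabla s|^2(\gamma_{xy}(t))}{v(x)}\,dy\,dt.
\label{pointwise}
\end{align}
For $z=\gamma_{xy}(t)$ we have $B(z,\varepsilon)\subset B(x,2\varepsilon)$, so $1/v(x)\le2^nK/v(z)$ by \eqref{doubling}. Put $f:=|\nabla s|^2/v$. Integrating \eqref{pointwise} over $x$, we obtain
\begin{align*}
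\|s-Ts\|^2\le2^nK\varepsilon^2\int_0^1I(t)\,dt,\quad
I(t):=\iint_{d(x,y)\le\varepsilon}f(\gamma_{xy}(t))\,dy\,dx.
\end{align*}
If $t\ge1/2$, then Lemma \ref{contraction} and Fubini's theorem yield
\begin{align*}
I(t)\le2^nK\iint_{d(x,z)\le\varepsilon}f(z)\,dz\,dx
=2^nK\int_Xf(z)v(z)\,dz=2^nK\|\nabla s\|^2.
\end{align*}
Exchanging $x$ and $y$ shows that $I(t)=I(1-t)$, so the same bound holds for all $t\in[0,1]$. The proposition follows.
\end{proof}

\begin{prop}\label{bessel}
If $s_1,\ldots,s_j$ are $L^2$-orthonormal smooth sections, then
\begin{align*}
\sum_{i=1}^j\|Ts_i\|^2\le r\int_X\frac{dx}{v(x)}\le rK(D/\varepsilon)^n.
\end{align*}
\end{prop}
\begin{proof}
Fix $x\in X$ and a unit vector $e\in E_x$. Define an $L^2$-section $k$ by $k(y):=\tau_{xy}^{-1}e/v(x)$ on $B(x,\varepsilon)$ and $k(y):=0$ elsewhere. Then $\langle Ts_i(x),e\rangle=\langle s_i,k\rangle_{L^2}$, so Bessel's inequality gives
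\begin{align*}
\sum_{i=1}^j|\langle Ts_i(x),e\rangle|^2\le\|k\|^2=\frac1{v(x)}.
\end{align*}
Summing over an orthonormal basis of $E_x$ and integrating over $x$ proves the first inequality. The second follows from \eqref{volume}.
\end{proof}

\section{Main result}\label{sec main}
\begin{proof}[Proof of Theorem \ref{main 2}]
Let $j\ge4rK$, and let $s_1,\ldots,s_j$ be orthonormal eigensections for $\lambda_1^\nabla,\ldots,\lambda_j^\nabla$, so that $\|\nabla s_i\|^2=\lambda_i^\nabla\le\lambda_j^\nabla$. Take
\begin{align*}
\varepsilon:=D\left(\frac{4rK}{j}\right)^{1/n}\le D.
\end{align*}
Proposition \ref{bessel} gives $\sum_i\|Ts_i\|^2\le j/4$, hence $\|Ts_i\|\le1/2$ for some $i$. For this $i$, Proposition \ref{close} gives
\begin{align*}
\frac12\le\|s_i-Ts_i\|\le2^nK\varepsilon\sqrt{\lambda_j^\nabla}.
\end{align*}
Thus $\lambda_j^\nabla\ge(4^{n+1}K^2\varepsilon^2)^{-1}$, which is the required bound.
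\end{proof}

\begin{proof}[Proof of Theorem \ref{main 1}]
Since $\rho$ is orthogonal, $\nabla^A$ is a metric connection on a bundle of rank $r=\dim V$. Let $C_j$ be the lower bound in Theorem \ref{main 2} if $j\ge4rK$, and let $C_j:=0$ otherwise. Then $\lambda_j^{\nabla^A}\ge C_j$ for all $j$, and $C_j\to\infty$. These constants depend only on $j,n,\kappa,D$ and $\dim V$.
\end{proof}

\begin{rem}
\normalfont
We can make $C_j$ positive for every $j>r$. Indeed, for $\varepsilon=D$ we have $v\equiv\vol X$, so the first inequality of Proposition \ref{bessel} gives $\|Ts_i\|^2\le r/j$ for some $i\le j$. By Proposition \ref{close},
\begin{align*}
\lambda_j^\nabla\ge\frac{\big(1-\sqrt{r/j}\big)^2}{4^nK^2D^2}\quad(j>r).
\end{align*}
This range of $j$ is optimal, because the trivial connection has $\lambda_r^\nabla=0$.
\end{rem}

\section{Applications to holomorphic vector bundles}\label{holomorphic}
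Suppose that $(X,g)$ is K\"ahler of complex dimension $m$, so that $n=2m$, with K\"ahler form $\omega=\sqrt{-1}g_{a\bar b}\,dz^a\wedge d\bar z^b$. Let $E$ be a Hermitian holomorphic vector bundle of rank $r$ with Chern connection $\nabla$. Its mean curvature is the Hermitian endomorphism $\Theta:=g^{a\bar b}F^\nabla(\partial_a,\partial_{\bar b})$. For a holomorphic section $s$ we have $\nabla_{\bar b}s=0$, which gives the Bochner-Kodaira formula
\begin{align}
\nabla^*\nabla s=-g^{a\bar b}(\nabla_a\nabla_{\bar b}+\nabla_{\bar b}\nabla_a)s
=g^{a\bar b}[\nabla_a,\nabla_{\bar b}]s=\Theta s.
\label{BK}
\end{align}

\begin{thm}\label{sections}
If $(X,g)$ satisfies \eqref{base} and $\Theta\le\mu\cdot{\rm id}_E$ for a constant $\mu\ge0$, then
\begin{align*}
\dim H^0(X,E)\le4rK\max\left\{1,\ \big(4^{2m+1}K^2D^2\mu\big)^m\right\}.
\end{align*}
\end{thm}
\begin{proof}
Put $j:=\dim H^0(X,E)$. We may assume $j\ge4rK$. By \eqref{BK} we have $\|\nabla s\|^2\le\mu\|s\|^2$ on $H^0(X,E)$, so $\lambda_j^\nabla\le\mu$ by the min-max principle. Theorem \ref{main 2} now gives $(j/(4rK))^{1/m}\le4^{2m+1}K^2D^2\mu$.
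\end{proof}

For a Hermitian-Einstein connection, $\Theta$ is the identity multiplied by the constant $2\pi m\,c_1(E)\cdot[\omega]^{m-1}/(r[\omega]^m)$. Taking $\mu$ to be the positive part of this constant, we recover \cite[Theorem 1.2]{Hattori} without its assumption on $\|F^\nabla\|_{L^\infty}$.

\end{document}
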